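\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\quot}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title[Simple Connectivity of Compactified Character Varieties]
{A Short Proof of Simple Connectivity for Compactified Character Varieties}
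\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Biswas, Lawton and Ramras compactified the character varieties of a semisimple
adjoint group $G$ by means of the wonderful compactification of $G$. They showed
that the result is \'etale simply connected for free groups, and that over $\C$
a normal, simply connected character variety has a simply connected
compactification. We give a short proof of their theorem in every
characteristic. The boundary is cut out by a determinant, and \'etale simple
connectivity comes from the Hurwitz formula applied to a single line. The
argument works for every normal compactification of a free group character
variety, with $G$ any connected reductive group.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group and $G$ a reductive group over an
algebraically closed field $\Bbbk$. The homomorphisms from $\Gamma$ to $G$ form
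an affine variety on which $G$ acts by conjugation. Its geometric invariant
theory (GIT) quotient
$$\fX_\Gamma(G)\,=\,\hm(\Gamma,G)\quot G\,=\,\Spec \Bbbk[\hm(\Gamma,G)]^G$$
is the $G$-character variety of $\Gamma$. It is affine, so limits of degenerating
representations have to be sought in a \emph{compactification}, meaning a
complete variety in which $\fX_\Gamma(G)$ is open and dense.

Boundaries of several kinds have been studied. Morgan and Shalen \cite{MS} built
a topological one from actions on trees. Manon \cite{Manon} constructed
projective compactifications for free groups, and Arg\"uz and Bousseau \cite{AB}
recently obtained log Calabi--Yau compactifications for surface groups and
$\SL_2(\C)$. Our subject is the following theorem of Biswas, Lawton and Ramras.

\begin{theorem}[{\cite[Theorem 1.1]{BLR}}]\label{main}
Suppose that $G$ is semisimple of adjoint type, with $\Bbbk$ of any
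characteristic.
\begin{enumerate}
\item For every finitely generated $\Gamma$, the wonderful compactification of
$G$ gives rise to a compactification $\ol{\fX_\Gamma(G)}$ of $\fX_\Gamma(G)$.
\item For the free group $F_r$, the variety $\ol{\fX_{F_r}(G)}$ is \'etale simply
connected.
\item If $\Bbbk=\C$ and $\fX_\Gamma(G)$ is normal and simply connected, then
$\fX_\Gamma(G)$ has a compactification whose topological and \'etale fundamental
groups are trivial.
\end{enumerate}
\end{theorem}

The construction in (1) uses a choice of generators, and in (2) these form a
free basis, as in \cite[Theorem 3.5]{BLR}. Part (1) is
Proposition~\ref{construction}, part (2) follows from it and
Theorem~\ref{etale}, and part (3) is Theorem~\ref{complex}. In
Proposition~\ref{free-top} we also recover the topological version of (2).

The proof in \cite{BLR} obtains the line bundle needed for (1) from the divisor
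theory of complete symmetric varieties. For (2) it combines the simple
connectivity of smooth projective rational varieties, the product formula for
\'etale fundamental groups, and the theorem of Biswas--Hogadi--Parameswaran
\cite{BHP} that a smooth projective variety and its GIT quotient by a connected
reductive group have the same fundamental group. The comparison map in that
theorem is itself defined using purity of the branch locus.

None of these results is used here. For (1) we use a determinant. For (2) we join
a closed point of $G^r$ to the generic point by a line. A finite \'etale covering
of $\ol{\fX_{F_r}(G)}$ has a section along this line, so the quotient map lifts
to the covering. Since $G$ is connected, the lift descends to a section. For (3)
we normalize, as in \cite{BLR}, and we prove the classical fact about coverings
that is quoted there.

The ingredients have precedents. He and Starr \cite{HS} use the coefficients of
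the characteristic polynomial as invariant sections on the wonderful
compactification. Rational curves through a fixed point are the basis of
Campana's finiteness theorem for fundamental groups; see Koll\'ar
\cite[Corollary 12]{Kollar} and Chambert-Loir \cite{CL}. Joining the generic
point to a constant one is a standard device in the theory of $R$-equivalence
\cite[Section 3.1]{CT}. The observation that a function integral over the
invariants of a connected group is invariant is classical, and appears in the
proof of \cite[Lemma 3.2]{BHP}. What we add is that these simple observations
suffice for Theorem~\ref{main}.

\section{Compactification of Character Varieties}

Varieties are reduced, but may be reducible. In this section $G$ is semisimple of
adjoint type. We need only the construction and the smoothness of its wonderful
compactification $\ol{G}$, which are due to De Concini--Procesi in characteristic
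zero and to Strickland in general.

\begin{theorem}[{\cite{DP}, \cite{Strickland}; see \cite[Section 6.1]{BK}}]
\label{wonderful}
There are a finite-dimensional vector space $V$ and a closed embedding of
algebraic groups $G\hookrightarrow\PGL(V)$ such that $\ol{G}$ is the closure of
$G$ in $\bP(\End(V))$. The variety $\ol{G}$ is smooth.
\end{theorem}

We let $G$ act on $\ol{G}$, and diagonally on $\ol{G}^{\,r}$, by conjugation.

\begin{lemma}\label{det}
There is an ample $G$-linearized line bundle $L$ on $\ol{G}$ with an invariant
section $s$ whose non-vanishing locus is $G$.
\end{lemma}

\begin{proof}
Conjugation is a linear action on $\End(V)$ that preserves the determinant. Take
$L=\cO(\dim V)$ and $s=\det$. The non-vanishing locus of $s$ is
$\ol{G}\cap\PGL(V)$. This equals $G$, because $G$ is closed in $\PGL(V)$.
\end{proof}

Fix any pair $(L,s)$ with these properties. Generators $\gamma_1,\ldots,\gamma_r$
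of $\Gamma$ identify $R=\hm(\Gamma,G)$ with a closed $G$-stable subvariety of
$G^r$. Let $\ol{R}$ be its closure in $\ol{G}^{\,r}$ (compare \cite{Martin}). Let
$\cL$ and $\delta$ be the restrictions of $L^{\boxtimes r}$ and $s^{\boxtimes r}$
to $\ol{R}$, and put $S=\bigoplus_{m\geq 0}H^0(\ol{R},\cL^{\otimes m})$.

\begin{definition}\label{def}
We set $\ol{\fX_\Gamma(G)}\,=\,\ol{R}\quot_{\cL}G\,=\,\Proj S^G$.
\end{definition}

This is a projective variety, since the invariants of a reductive group acting
rationally on a finitely generated $\Bbbk$-algebra are finitely generated
\cite[Chapter 3]{Newstead}.

\begin{proposition}\label{construction}
The variety $\ol{\fX_\Gamma(G)}$ is a compactification of $\fX_\Gamma(G)$. It is
normal if $\gamma_1,\ldots,\gamma_r$ is a free basis of $\Gamma$.
\end{proposition}

\begin{proof}
The non-vanishing locus of $\delta$ is $\ol{R}\cap G^r=R$, which is dense in
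$\ol{R}$. Thus $\delta$ is an invariant non-zero-divisor in $S$, and the degree
zero part of $S[\delta^{-1}]$ is $\Bbbk[R]$. The open subset $\{\delta\neq 0\}$
of $\Proj S^G$ is therefore dense, and it is the spectrum of
$$S^G[\delta^{-1}]_0\,=\,\bigl(S[\delta^{-1}]_0\bigr)^G\,=\,\Bbbk[R]^G.$$

For a free basis, $\ol{R}=\ol{G}^{\,r}$ is smooth and irreducible. The quotient
is then covered by spectra of rings $A^G=A\cap\Frac(A)^G$ with $A$ a normal
domain, and such rings are normal.
\end{proof}

\begin{remark}
In \cite{BLR} the quotient is taken first, and $\fX_\Gamma(G)$ is then replaced
by its closure in $\ol{G}^{\,r}\quot G$. For a free basis this is
Definition~\ref{def}. The two also agree for every $\Gamma$ in characteristic
zero, where invariant sections of large degree extend from $\ol{R}$ to
$\ol{G}^{\,r}$, making $\ol{R}\quot G$ a closed subvariety of
$\ol{G}^{\,r}\quot G$. In positive characteristic invariants need not extend from
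a closed subvariety, and our order of operations avoids the question of whether
$\fX_\Gamma(G)\to\fX_{F_r}(G)$ is an embedding. Whenever it is one,
Proposition~\ref{construction} for $F_r$ shows that the closure used in
\cite{BLR} is a compactification too.
\end{remark}

\section{\'Etale Simply Connected Compactifications}

A connected variety $Y$ is \emph{\'etale simply connected} if every finite
\'etale surjection $Y'\to Y$ with $Y'$ connected has degree one. We begin with a
lifting property.

\begin{lemma}\label{line}
Let $Y$ be a complete variety and $p\colon Y'\to Y$ a finite \'etale surjection.
Let $\Omega\subset\bA^N$ be a nonempty open subset. Then every morphism
$f\colon\Omega\to Y$ lifts to a rational map $\Omega\dashrightarrow Y'$.
\end{lemma}

\begin{proof}
Let $K=\Bbbk(t_1,\ldots,t_N)$ and let $t=(t_1,\ldots,t_N)\in\Omega(K)$ be the
generic point. We must lift $f(t)\in Y(K)$ to $Y'(K)$. Choose
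$a\in\Omega(\Bbbk)$. Since $Y$ is complete, the rational map
$$u\,\longmapsto\, f\bigl((1-u)a+ut\bigr)$$
extends to a morphism $\ell\colon\bP^1_K\to Y$, with $\ell(0)=f(a)$ and
$\ell(1)=f(t)$.

As $\Bbbk$ is algebraically closed, $f(a)$ lifts to $Y'(\Bbbk)$. So the finite
\'etale covering $\ell^*Y'\to\bP^1_K$ has a $K$-point over $0$. Let $C$ be the
connected component containing this point. It is a smooth projective curve over
$K$, and it is geometrically connected because it is connected and has a
$K$-point. If $C$ has genus $g$ and degree $d$ over $\bP^1_K$, the Hurwitz formula
gives $2g-2=-2d$, which forces $d=1$. Hence $C\to\bP^1_K$ is an isomorphism, and
the point of $C$ over $1$ lifts $f(t)$.
\end{proof}

Let $G$ now be any connected reductive group, and let
$q\colon G^r\to X=\fX_{F_r}(G)$ be the quotient map. The product of $r$ copies of
the big Bruhat cell \cite[Section 14]{Borel} is a dense open subset
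\begin{equation}\label{cell}
\Omega\,\cong\,\bA^{m}\times(\bA^1\setminus\{0\})^{n}
\end{equation}
of $G^r$, for suitable $m$ and $n$.

\begin{theorem}\label{etale}
For $G$ connected and reductive, every normal compactification $Y$ of
$X=\fX_{F_r}(G)$ is \'etale simply connected.
\end{theorem}

\begin{proof}
Let $p\colon Y'\to Y$ be a finite \'etale surjection with $Y'$ connected. Then
$Y'$ is normal, hence irreducible, so $X'=p^{-1}(X)$ is an irreducible affine
variety, finite over $X$. Write $A=\Bbbk[G^r]$, so that $\Bbbk[X]=A^G$.
Lemma~\ref{line}, applied to $q|_\Omega$, gives a homomorphism of $A^G$-algebras
$$\phi\colon\Bbbk[X']\,\longrightarrow\,\Frac(A).$$

Each $h$ in the image of $\phi$ satisfies a monic equation with coefficients in
$A^G$. Since $A$ is normal, $h\in A$. The coefficients of the equation are
constant on each $G$-orbit, so $h$ takes finitely many values on the orbit.
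Orbits are connected, and therefore $h\in A^G$.

Thus $\phi$ defines a section of $X'\to X$. The image of a section of a finite
\'etale morphism is open and closed, so it is all of $X'$. Hence $p$ has degree
one.
\end{proof}

Together with Proposition~\ref{construction}, this proves
Theorem~\ref{main}(2). If $\ol{\fX_{F_r}(G)}$ is formed from generators that are
not a basis, Theorem~\ref{etale} applies to its normalization.

\section{Simple Connectivity over \texorpdfstring{$\C$}{C}}

From now on $\Bbbk=\C$, and covering spaces are taken in the strong topology. We
use two textbook facts. First, a complex variety that is normal, or connected,
remains so as a complex space
\cite[Expos\'e XII, Propositions 2.1 and 2.4]{SGA1}. The second is the Riemann
extension theorem: on a normal complex space, a bounded holomorphic function
defined off a nowhere dense closed analytic subset extends holomorphically to the
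whole space \cite[Chapter 7, Section 4]{GR}. The following consequence is
classical.

\begin{lemma}\label{extend}
Let $Z$ be a normal variety, $U\subset Z$ a dense Zariski open subset, and
$p\colon Z'\to Z$ a covering space. Every continuous section $\sigma$ of $p$ over
$U$ extends to a continuous section over $Z$.
\end{lemma}

\begin{proof}
The set $\sigma(U)$ is open and closed in $p^{-1}(U)$, so its indicator function
$e$ is bounded and holomorphic there. Since $Z'$ is a normal complex space, $e$
extends to $Z'$, and by continuity it still takes only the values $0$ and $1$.
The set $\{e=1\}$ is open and closed in $Z'$, so it is a covering space of $Z$.
It has one sheet over the dense set $U$, hence one sheet everywhere. The inverse
of $\{e=1\}\to Z$ extends $\sigma$.
\end{proof}

\begin{theorem}\label{complex}
Let $G$ be semisimple of adjoint type, and suppose that $\fX_\Gamma(G)$ is normal
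and simply connected. Then the normalization $Y$ of $\ol{\fX_\Gamma(G)}$ is a
compactification of $\fX_\Gamma(G)$ with trivial topological and \'etale
fundamental groups.
\end{theorem}

\begin{proof}
Normalization is finite and birational, and it is an isomorphism over the normal
locus. So $Y$ is a compactification of $\fX_\Gamma(G)$, and in particular it is
connected. Its universal covering has a section over the simply connected subset
$\fX_\Gamma(G)$, hence over $Y$ by Lemma~\ref{extend}. Therefore $\pi_1(Y)=1$. A
connected finite \'etale covering of $Y$ is a connected covering space, so it has
degree one.
\end{proof}

This completes the proof of Theorem~\ref{main}. The topological assertion of
\cite[Theorem 3.5]{BLR} follows by lifting and descending once more.

\begin{proposition}\label{free-top}
For $G$ connected and reductive over $\C$, every normal compactification $Y$ of
$X=\fX_{F_r}(G)$ is topologically simply connected.
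\end{proposition}

\begin{proof}
Let $p\colon Y'\to Y$ be the universal covering. By \eqref{cell}, the group
$\pi_1(\Omega)$ is generated by loops lying in coordinate copies of $\C^*$. On
each such copy $q$ extends to a morphism $\C P^1\to Y$, so these loops become
trivial in $Y$. Thus $q|_\Omega$ lifts to $Y'$. By Lemma~\ref{extend}, applied to
$q^*Y'\to G^r$, the lift extends to a continuous lift $q'\colon G^r\to Y'$ of $q$.

The fibers of $q$ are connected, because orbits are connected and two orbits in
the same fiber have intersecting closures \cite[Chapter 3]{Newstead}. Hence $q'$
is constant on these fibers. By generic smoothness, $q$ is a surjective
submersion over some smooth dense Zariski open subset $U\subset X$. So $q'$
descends to a continuous section of $p$ over $U$. Lemma~\ref{extend} extends it
to $Y$, and $\pi_1(Y)=1$.
\end{proof}

\end{document}
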